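\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\mathbf e}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\GH}{G\text{-Hilb}(\C^3)}

\title[Flops and mutations for abelian quotient singularities]{Flops and mutations for crepant resolutions of abelian quotient singularities}
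\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset SL(3,\C)$ be any finite abelian group. We prove that every flop between projective crepant resolutions of $\C^3/G$ is a single mutation, with the stability parameter kept fixed, of a quiver with potential obtained from the McKay one without mutating the trivial vertex. The resolutions correspond one-to-one to these quivers with potential, equipped with an admissible stability chamber and taken up to reflections. This extends the correspondence of Nolla de Celis--Sekiya and Wemyss, which requires fibres of dimension at most one, to resolutions with arbitrarily many compact divisors. For the flops of $\GH$ we give the mutations explicitly and use only the $0$-generated stability condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the relation between flops of crepant resolutions of $\C^3/G$, for a finite subgroup $G\subset SL(3,\C)$, and mutations of the McKay quiver with potential (QP for short). We are interested in the case where the fibre over the origin contains surfaces.

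By \cite{BKR}, the moduli space of $\theta$-stable representations of the McKay QP $(Q,W)$ is a crepant resolution for generic $\theta$. The \emph{$0$-generated} parameter $\theta^0$, which is positive at all non-trivial vertices, gives $\GH$. Varying $\theta$ produces all projective crepant resolutions. This was proved by Craw and Ishii \cite{CI} for abelian groups and by Yamagishi \cite{Ya} in general.

Nolla de Celis and Sekiya showed that one can instead keep the parameter and vary the quiver. For $G\subset SO(3)$ cyclic, dihedral or tetrahedral, they found a one-to-one correspondence between flops of $\GH$ and mutations of $(Q,W)$ at non-trivial vertices \cite[Theorem 1.1]{NS}. Wemyss \cite{We} proved such a correspondence for all complete local compound Du Val singularities, using the mutation of \cite{IW}. This covers every polyhedral group. In all of these cases the fibres have dimension at most one, and the non-trivial vertices are in bijection with the curves over the origin.

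Both properties fail when there are compact divisors, as there are for most subgroups of $SL(3,\C)$. A flopping curve then has no vertex attached to it in general, and there are mutations which are not flops. For example, $\frac13(1,1,1)$ has a single crepant resolution, whereas mutating its two non-trivial vertices alternately produces modules of ranks $2,5,13,\dots$. An extension of the methods of \cite{We} to two-dimensional fibres is anticipated in \cite[\S1.3]{We}. Abelian examples have been studied computationally in \cite{BSW}, and mutations for cones over del Pezzo surfaces in \cite{NV}. As far as we know, it was open whether all flops come from mutations, even for cyclic groups. We prove that they do for all abelian groups, and we determine when two mutated QPs with admissible stability parameters give the same resolution.

\subsection{Statements of results and corollaries}

A \emph{triple} $(Q',W',\theta)$ consists of an iterated mutation of $(Q,W)$ at non-trivial vertices without loops, together with a generic parameter $\theta=(\theta_i)_{i\ne0}$. It has a moduli space $\M_\theta(Q',W')$. The triple is \emph{admissible} if its stable modules away from the origin are $0$-generated. This is automatic when $\C^3/G$ is an isolated singularity.

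There are two ways of mutating a triple at a vertex $k$. The first is the \emph{reflection}, which transforms $\theta$ along with the QP. Two triples are \emph{equivalent} if they are related by reflections and by moving $\theta$ inside a chamber. The second, as in \cite{NS}, keeps $\theta$ fixed. We use it when $\theta$ is \emph{adjacent to $k$}, meaning that $\theta_k$ is positive and sufficiently small. A $0$-generated parameter can be chosen adjacent to any given $k$. Section \ref{sec:mut} contains the precise definitions.

\begin{thm}\label{thm:main}
Let $G\subset SL(3,\C)$ be any finite abelian subgroup.
\begin{enumerate}
\item[(i)] The map $(Q',W',\theta)\mapsto\M_\theta(Q',W')$ gives a one-to-one correspondence between equivalence classes of admissible triples and projective crepant resolutions of $\C^3/G$.
\item[(ii)] Two distinct projective crepant resolutions $X$ and $X^+$ are related by a flop if and only if there are an admissible triple $(Q',W',\theta)$ and a non-trivial vertex $k$ without loops, with $\theta$ adjacent to $k$, such that
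\[
X\cong\M_\theta(Q',W')\qquad\text{and}\qquad X^+\cong\M_\theta(\mu_k(Q',W')).
\]
\end{enumerate}
\end{thm}

That each resolution is a moduli space is the theorem of \cite{CI}. The main new assertions are the injectivity in (i) and the existence of a mutation for every flop in (ii). Remark \ref{rmk:poly} compares the statement with the polyhedral case. The proof also gives the counterpart of the comparison of functors in \cite{We}.

\begin{cor}\label{cor:functor}
For every flop, the data in Theorem \ref{thm:main}(ii) can be chosen so that the tautological bundles identify the Bondal--Orlov equivalence $D^b(X)\to D^b(X^+)$ of Theorem \ref{thm:CI}(c) with a mutation functor at $k$.
\end{cor}

For the flops of $\GH$ itself, the $0$-generated parameter suffices.

\begin{thm}\label{thm:hilb}
Let $G\subset SL(3,\C)$ be finite abelian and let $X^+$ be the flop of $\GH$ in a curve $\ell$. There are an iterated mutation $(Q',W')$ and a vertex $k$ such that
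\[
\GH\cong\M_{\theta^0}(Q',W')\qquad\text{and}\qquad X^+\cong\M_{\theta^0}(\mu_k(Q',W')).
\]
The mutations are explicit. They take place at the vertices whose tautological line bundles have degree one on $\ell$, and these vertices form a full subquiver of type $A$.
\end{thm}

We do not claim that $\theta^0$ suffices for all iterated flops. We also leave open whether Theorem \ref{thm:main} holds for non-abelian groups with two-dimensional fibres.

The proof of Theorem \ref{thm:main} has two parts. The McKay quiver lies on a real torus, and a wall in the space of stability conditions divides it into two regions. We first show that if the region avoiding the trivial vertex is a disc, then reflections shrink it to one vertex. We then show that every flop occurs at some wall of this kind. For this we describe the tautological bundles as minimizers of a quadratic function, and we move the stability parameter while keeping the polarization on the boundary of the ample cone.

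Section \ref{sec:mut} recalls mutations and their action on stability. Section \ref{sec:stab} rewrites the chamber structure of \cite{CI} as a minimization problem. Section \ref{sec:disc} treats discs. In Section \ref{sec:flop} we find a disc for each flop and prove Theorem \ref{thm:main} and Corollary \ref{cor:functor}. Section \ref{sec:hilb} proves Theorem \ref{thm:hilb}.

\subsection{Conventions}
Unless stated otherwise $G$ is abelian and diagonal. We put $S=\C[x,y,z]$ and $R=S^G$. Crepant resolutions are projective and are taken up to isomorphism over $\C^3/G$. A flop is the flop of an extremal ray over $\C^3/G$. In our toric setting it is the Atiyah flop of one $(-1,-1)$-curve. Any two crepant resolutions are connected by flops \cite{Ko}. The indicator function of a set $K$ is $\one_K$, and $Q_K$ is the full subquiver on a set of vertices $K$.

\section{Mutations of quivers with potential and stability}\label{sec:mut}

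\subsection{Mutations of the McKay QP}
The vertex set $Q_0$ is the character group of $G$, and $0$ is the trivial character. From each vertex there are three arrows, given by multiplication by $x,y,z$. The derivatives of $W$ are the commutation relations, and the Jacobian algebra is $\Lambda=S*G=\End_R(S)$.

An iterated mutation $(Q',W')$ always comes with a graded reflexive $R$-module $M'=\bigoplus_{i\in Q_0}M_i$, where $M_0=R$, and with the non-commutative crepant resolution $\Lambda'=\End_R(M')$. Mutation at a vertex $k\ne0$ without loops replaces $M_k$ by the kernel of its minimal right $\operatorname{add}(M'/M_k)$-approximation. This operation is an involution \cite{IR,IW}. The completion of the new algebra at the origin is the completed Jacobian algebra of the reduced QP $\mu_k(Q',W')$. This QP is given by the rule of \cite{DWZ}, with $2$-cycles and loops at other vertices allowed as in \cite[\S4]{NS}; see \cite{BIRS,KY} and \cite[\S7]{Ke}. The vertex $k$ still has no loop after the mutation. Some of the results quoted in this section are stated over the completion of $R$, and we use their graded versions.

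Put $\dd'=(\operatorname{rank}M_i)_i$, so that $d'_0=1$. Let $\Theta=\R^{Q_0\setminus\{0\}}$, with standard basis $\e_i$. We evaluate $\theta\in\Theta$ on dimension vectors by choosing $\theta_0$ so that $\theta(\dd')=0$. A module $N$ with $\theta(N)=0$ is $\theta$-stable (semistable) if $\theta$ is positive (non-negative) on its proper non-zero submodules \cite{Ki}.

We call $\theta$ \emph{generic} if its coordinates are linearly independent over $\Q$, and \emph{subgeneric} if they satisfy exactly one rational linear relation up to scale. For generic $\theta$, let $\M_\theta(Q',W')$ be the fine moduli space of $\theta$-stable $\Lambda'$-modules of dimension vector $\dd'$. Two generic parameters are in the same \emph{chamber} if they have the same stable modules of dimension vector $\dd'$.

\subsection{Reflections}
Let $k\neq 0$ have no loop, let $S_k$ be the vertex simple, and let $\Lambda''$ be the mutated algebra. The two \emph{mutation functors}
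\[
\Psi_k^\pm:D^b(\operatorname{mod}\Lambda')\to D^b(\operatorname{mod}\Lambda'')
\]
are $R$-linear tilting equivalences. They do not change the components $N_j$ for $j\ne k$. The functor $\Psi^+_k$ replaces $N_k$ by the complex $\bigoplus_{j\to k}N_j\to N_k$ in degrees $0,1$, and $\Psi_k^-$ replaces it by $N_k\to\bigoplus_{k\to j}N_j$ in degrees $-1,0$. In particular $\Psi_k^\pm(S_k)=S_k[\mp1]$. The inverse of $\Psi_k^\pm$ is the functor $\Psi_k^\mp$ of $\Lambda''$. Away from the origin both are Morita equivalences.

Define $s_k:\Theta\to\Theta$ by
\[
(s_k\theta)_k=-\theta_k,\qquad
(s_k\theta)_j=\begin{cases}\theta_j+\#(j\to k)\,\theta_k&\text{if }\theta_k\ge0,\\ \theta_j+\#(k\to j)\,\theta_k&\text{if }\theta_k\le0.\end{cases}
\]
This is a homeomorphism which is linear and unimodular on each half-space. Its inverse is the map $s_k$ of the mutated QP. The following result goes back to \cite{SY} and \cite[\S6.1]{NS}.

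\begin{prop}[{\cite[\S1.3 and \S5]{We}}]\label{prop:refl}
If $\pm\theta_k>0$, then $\Psi_k^\pm$ restricts to an equivalence from $\theta$-semistable $\Lambda'$-modules to $s_k\theta$-semistable $\Lambda''$-modules. For generic $\theta$ it induces an isomorphism $\M_\theta(Q',W')\cong\M_{s_k\theta}(\mu_k(Q',W'))$, compatible with the universal families.
\end{prop}

Reflecting back to $(Q,W)$ and using \cite{BKR,CI}, we see that $\M_\theta(Q',W')$ is always a crepant resolution, and that its tautological bundle gives a derived equivalence with $\Lambda'$.

\begin{df}
The \emph{reflection} of a triple $(Q',W',\theta)$ at $k$ is $(\mu_k(Q',W'),s_k\theta)$. \emph{Equivalence} of triples is generated by reflections and by changes of $\theta$ within a chamber. A triple is \emph{admissible} if every $\theta$-stable module of dimension vector $\dd'$ which is not supported at the origin is generated by its component at $0$.

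The parameter $\theta$ is \emph{adjacent to $k$} if $\theta=\bar\theta+\varepsilon\e_k$, where $\bar\theta$ is subgeneric, $\bar\theta_k=0$, and $\varepsilon>0$ is so small that decreasing it changes the chamber neither for $(Q',W')$ nor for $\mu_k(Q',W')$.
\end{df}

Below, $\varepsilon>0$ is always sufficiently small and such that $\bar\theta\pm\varepsilon\e_k$ are generic.

\begin{lem}\label{lem:basic}
Equivalence preserves admissibility. If $\bar\theta$ is subgeneric with $\bar\theta_k=0$, then:
\begin{enumerate}
\item[(a)] $(\mu_k(Q',W'),\bar\theta\pm\varepsilon\e_k)$ is equivalent to $(Q',W',\bar\theta\mp\varepsilon\e_k)$;
\item[(b)] a strictly $\bar\theta$-semistable module of dimension vector $\dd'$ has $S_k$ as a submodule or as a quotient;
\item[(c)] if one of the triples $(Q',W',\bar\theta\pm\varepsilon\e_k)$ is admissible, so is the other.
\end{enumerate}
\end{lem}

\begin{proof}
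Away from the origin a reflection is a Morita equivalence preserving the component at $0$, so it preserves $0$-generation. For (a), note that $s_k$ fixes $\bar\theta$ and exchanges the two sides of the hyperplane $\theta_k=0$. For (b), a submodule on which $\bar\theta$ vanishes has dimension vector congruent to $0$ or $\dd'$ modulo $\Z\e_k$. So it, or the quotient by it, is a sum of copies of $S_k$. By (b), the two parameters have the same stable modules away from the origin, which gives (c).
\end{proof}

\section{The space of stability conditions}\label{sec:stab}

In this section we work with the McKay QP, and regard chambers as open convex cones in $\Theta$.

\subsection{Chambers and walls}
Let $C$ be a chamber and $X=\M_C$ its moduli space. Let $L_\rho$, for $\rho\in Q_0$, be the tautological line bundles, and let
\[
\Phi=\Phi_C=\bigoplus_\rho \mathbf R\Gamma(L_\rho\otimes-)
\]
be the derived equivalence. The $L_\rho$ are defined up to a common twist, and the bundles $L_\rho\otimes L_0^{-1}$ generate $\Pic X$. Put $\omega(\theta)=\sum_\rho\theta_\rho L_\rho\in\Pic(X)_\R$.

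\begin{thm}[Craw--Ishii {\cite[Theorems 1.2 and 9.5, \S\S3--6]{CI}}]\label{thm:CI}
\leavevmode
\begin{enumerate}
\item[(a)] A parameter $\theta$ lies in $C$ if and only if $\omega(\theta)$ is ample and
\[
\theta(\Phi(L_\rho^{-1}|_D))>0>\theta(\Phi(L_\rho^{-1}\otimes\OO_D(D)))
\]
for all $\rho$ and all non-zero compact reduced divisors $D$.
\end{enumerate}
Let $\bar\theta$ be a general point of a wall between $C$ and a chamber $C'$.
\begin{enumerate}
\item[(b)] If $\omega(\bar\theta)$ is ample (type $0$), then $\M_{C'}\cong X$. After possibly exchanging $C$ and $C'$, there are a compact reduced divisor $D$ and a proper subset $K\subset Q_0$ with the following properties. The bundles $L_\rho|_D$ for $\rho\in K$ are mutually isomorphic. For $\rho\in K$, the object $\Phi(L_\rho^{-1}|_D)$ is a $\bar\theta$-stable module of dimension vector $\one_K$. The universal family of $C'$ agrees with that of $C$ outside $D$, and its line bundles are $L_\rho(D)$ for $\rho\in K$ and $L_\rho$ for $\rho\notin K$.
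\item[(c)] If $\omega(\bar\theta)$ defines a small contraction (type I), then $\M_{C'}$ is the flop of $X$, and $\Phi_{C'}^{-1}\Phi_C$ is a flop equivalence of Bondal--Orlov \cite{BO}. For all other walls $\M_{C'}\cong X$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:wall}
Every wall lies in a hyperplane $\theta(\one_B)=0$, with $B\subset Q_0$ proper and non-empty. At a subgeneric point $\bar\theta$ of the wall, $B$ and its complement are the only such subsets on which $\bar\theta$ vanishes. A strictly semistable module therefore has exactly two stable factors, supported on these two sets. Since stable modules are indecomposable, both sets span connected subquivers.
\end{rmk}

\subsection{Tautological bundles as minimizers}
Let $P$ be the set of lattice points of the junior triangle, and $P^\circ$ the subset of interior points. The resolution $X$ is given by a unimodular triangulation with vertex set $P$. Each $p\in P$ gives a toric divisor $D_p$, which is compact if and only if $p\in P^\circ$. We identify subsets of $P^\circ$ with compact reduced divisors, and extend functions on $P^\circ$ by zero to $P$.

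A Laurent monomial $m$ defines an affine function $m(p)$ on $P$, and $xyz$ defines the constant $1$. Normalize $L_0=\OO_X$. Then $L_\rho$ is a sheaf of rational functions of weight $\rho$. Its local sections are spanned by the monomials $m$ of weight $\rho$ satisfying $m(p)+h_\rho(p)\ge0$ at the vertices of the chart, for a function $h_\rho:P\to\Q$ such that $m+h_\rho$ is integer valued. Thus $L_\rho=\sum_ph_\rho(p)D_p$ in $\Pic(X)_\Q$.

An arrow $\rho\to\sigma$ labelled by $m\in\{x,y,z\}$ vanishes along $D_p$ to order $(h_\sigma-h_\rho+m)(p)$. These orders are non-negative integers, and they add up to $1$ along a cycle $xyz$. Hence
\begin{equation}\label{eq:arrow}
h_\sigma-h_\rho+m=\one_Z\qquad\text{for some }Z\subset P.
\end{equation}

If $C$ is admissible, its family away from the origin is the family of $G$-clusters. So $h_\rho$ belongs to the set
\[
A_\rho=h_\rho^{\mathrm{Hilb}}+\Z^{P^\circ},
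\]
which does not depend on $C$. From now on we also allow a common element of $\Z^{P^\circ}$ to be added to all the $h_\rho$. This amounts to a common twist of the $L_\rho$.

For $\omega\in\Pic(X)_\R$ and an interior edge $pq$, put $w_{pq}=\omega\cdot D_p\cdot D_q$. For functions on $P$, and for $t\in\R^{P^\circ}$, define
\[
\langle f,g\rangle=\sum_{pq}w_{pq}(f(p)-f(q))(g(p)-g(q)),\qquad
E(f)=\sum_{p\in P^\circ}t_pf(p)+\tfrac12\langle f,f\rangle .
\]
The number $E(f)$ is linear in $(\omega,t)$. Since $\sum_pD_p\sim0$, we have
\begin{equation}\label{eq:int}
\langle f,u\rangle=-\omega\cdot\Big(\sum f(p)D_p\Big)\cdot\Big(\sum u(p)D_p\Big)\qquad\text{for }u\in\R^{P^\circ}.
\end{equation}
In particular $\langle m,u\rangle=0$ when $m$ is affine.

Suppose that $\omega$ is nef. Let $f,f'\in A_\rho$ be such that $f'-f$ has a positive maximum, attained exactly on $D\subset P^\circ$. Then
\begin{equation}\label{eq:convex}
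E(f+\one_D)+E(f'-\one_D)-E(f)-E(f')=\langle\one_D-(f'-f),\one_D\rangle\le0,
\end{equation}
because $f'-f$ drops by at least $1$ along every edge leaving $D$. This is a standard inequality of discrete convex analysis \cite{Mu}.

For $h=(h_\rho)\in\prod_\rho A_\rho$, let $U(h)\subset\Amp(X)\times\R^{P^\circ}$ be the set of $(\omega,t)$ such that each $h_\rho$ is the unique minimizer of $E$ on $A_\rho$. The non-empty sets $U(h)$ are called \emph{cells}. For ample $\omega$ the form $\langle\,,\rangle$ is positive definite on $\R^{P^\circ}$. So the cells are the open cones of a locally finite polyhedral decomposition of $\Amp(X)\times\R^{P^\circ}$.

\begin{prop}\label{prop:cells}
Suppose that $X$ is the moduli space of an admissible chamber.
\begin{enumerate}
\item[(a)] Let $C$ be any such chamber, with functions $h=(h_\rho)$. Then the linear map
\[
\theta\mapsto(\omega(\theta),t(\theta)),\qquad t(\theta)_p=\tfrac12\sum_\rho\theta_\rho\,L_\rho^2\cdot D_p,
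\]
is an isomorphism which takes $C$ onto $U(h)$.
\item[(b)] Every cell arises in this way. Adjacent cells $U(h)$ and $U(h')$ come from chambers separated by a wall of type $0$, and the set $K$ of this wall is $\{\rho\mid h_\rho\ne h'_\rho\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Riemann--Roch gives $\chi(L|_D)=\chi(\OO_D)+\frac12(L^2D-LD^2)$. Using $\sum_\rho\theta_\rho=0$ and \eqref{eq:int}, we obtain
\begin{align*}
\theta(\Phi(L_\sigma^{-1}|_D))&=E(h_\sigma+\one_D)-E(h_\sigma),\\
\theta(\Phi(L_\sigma^{-1}\otimes\OO_D(D)))&=E(h_\sigma)-E(h_\sigma-\one_D).
\end{align*}
Also $\theta(\Phi(\OO_\ell))=\omega\cdot\ell$ for a compact curve $\ell$. So if $\omega=0$ and $t=0$, then $\theta\circ\Phi$ vanishes on the classes of all sheaves supported over the origin, and $\theta=0$. The map is thus injective. It is bijective because $|G|-1=(|P|-3)+|P^\circ|$ by Pick's formula.

By Theorem \ref{thm:CI}(a), the image of $C$ is defined by the ampleness of $\omega$ and the inequalities $E(h_\sigma\pm\one_D)>E(h_\sigma)$. These hold on $U(h)$. Conversely, assume them and let $f'\in A_\sigma$ be different from $h_\sigma$. If $f'-h_\sigma$ takes a positive value, then \eqref{eq:convex} gives $E(f'-\one_D)<E(f')$, so $f'$ is not a minimizer. If it takes a negative value, exchange the roles of $f$ and $f'$ in \eqref{eq:convex} to reach the same conclusion.

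(b) A facet of $U(h)$ which meets $\Amp(X)\times\R^{P^\circ}$ is a wall of type $0$. By Theorem \ref{thm:CI}(b), the chamber beyond a general point of it is admissible and has moduli space $X$. Its functions $h'$ are obtained by adding $\pm\one_D$ to $h_\rho$ for $\rho\in K$, with a common sign. The maps in (a) for $h'$ and $h$ differ by
\[
\Big(\pm\theta(\one_K)D,\ \ \Big(\sum_{\rho\in K}\theta_\rho\,(\pm L_\rho+\tfrac12D)\cdot D\cdot D_p\Big)_p\Big).
\]
As $L_\rho|_D$ is independent of $\rho\in K$, this is a multiple of $\theta(\one_K)$ and vanishes on the wall. Hence $U(h')$ is the cell on the other side of the facet. Any two cells are joined by a finite chain of adjacent cells, so (b) follows.
\end{proof}

\section{Mutations along a disc in the McKay quiver}\label{sec:disc}

The quiver $Q$ is the quotient of the triangular lattice $\Z^3/\Z(1,1,1)$ by the sublattice of invariant monomials. It is dual to a tiling of a real torus by hexagons. A closed walk in $Q$, in which arrows may be traversed in either direction, determines a Laurent monomial. The walk is contractible on the torus if and only if this monomial is a power of $xyz$.

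\begin{df}
A non-empty set $K\subset Q_0\setminus\{0\}$ is a \emph{disc} if $Q_K$ and $Q_{Q_0\setminus K}$ are connected and every closed walk in $Q_K$ is contractible.
\end{df}

Regions of this torus are also used in \cite[\S10]{CI}, to prove rigidity. Our aim is to shrink a disc by mutations.

\subsection{Plabic quivers}
We use Postnikov's plabic graphs \cite{Po}. These are bicoloured graphs in a closed disc, with legs attached to the boundary. Their strands turn right at black vertices and left at white ones. By \cite[Theorem 13.2]{Po}, a graph without internal leaves or isolated components is \emph{reduced} if and only if the following hold: no strand is closed or crosses itself; no two strands pass through two of their crossings in the same order; and a strand returns to its initial leg only at a boundary leaf.

The quiver of such a graph has a vertex for each interior face, and an arrow across each bicoloured edge between interior faces, oriented by the colours (bivalent vertices being suppressed). We call a quiver \emph{plabic} if it comes from a reduced graph. We need the following result of Muller and Speyer.

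\begin{thm}[{\cite[\S4]{MS}; see also \cite[Theorem 7.5]{GL}}]\label{thm:leaf}
A non-empty plabic quiver can be transformed into a quiver having a vertex incident with at most one arrow, by mutations at vertices with at most two incoming and at most two outgoing arrows. All the quivers in this sequence are plabic.
\end{thm}

In their argument the mutations are square moves. The other steps are modifications at the boundary which keep the graph reduced and do not change the quiver. The final vertex is the face between the two edges of a double bridge.

\begin{lem}\label{lem:delete}
If a vertex $v$ of a plabic quiver has at most one incoming arrow, or at most one outgoing arrow, then deleting $v$ gives a plabic quiver.
\end{lem}

\begin{proof}
Contract unicoloured edges and suppress bivalent vertices. The face $v$ then has at least four sides, which are alternately incoming and outgoing. So one of its sides borders a boundary face. Cut the disc along an arc which runs from the boundary, through that face and across that side, into $v$. The side becomes two legs and $v$ becomes a boundary face. The new strands are pieces of the old ones, and no old strand ran through that side twice. Hence the new graph is reduced.
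\end{proof}

\begin{lem}\label{lem:disc}
Let $K$ be a disc.
\begin{enumerate}
\item[(a)] The quiver $Q_K$ is plabic.
\item[(b)] Along any sequence of mutations of $(Q,W)$ at vertices of $K$, the full subquiver on $K$ has no loops or $2$-cycles, and changes by ordinary quiver mutation.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $H$ be the union of the closed hexagons indexed by $K$. The tiling is trivalent, so $H$ is a compact surface with boundary. Both $H$ and its complement are connected, and every loop in $H$ is contractible on the torus. In particular each boundary circle of $H$ separates the torus, so there is only one such circle. As $H$ cannot be a torus with a hole, it is a topological disc.

Restrict the hexagonal graph to a thin neighbourhood of $H$. This gives a plabic graph whose interior faces are indexed by $K$. Its strands lift to segments of the three families of parallel zigzag lines in the plane. These lines are simple and any two cross at most once, so the graph is reduced.

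(b) Let $W_K$ consist of the terms of $W$ lying in $Q_K$. Restriction to $K$ commutes with premutation at a vertex of $K$ and with right-equivalences. It sends trivial QPs to trivial ones and reduced QPs to reduced ones. So it commutes with mutation at vertices of $K$.

The quiver $Q_K$ has no loops, since a loop is not contractible. We show that $(Q_K,W_K)$ is rigid, that is, every oriented cycle vanishes modulo commutators in its Jacobian algebra. This algebra is the quotient of $\Lambda$ by the idempotents $e_\sigma$ with $\sigma\notin K$. An oriented cycle of $Q_K$ at $\rho$ equals $(xyz)^re_\rho$ in $\Lambda$, for some $r\ge1$. If an arrow $a$ joins $\rho$ and $\sigma$, then $(xyz)^re_\rho$ and $(xyz)^re_\sigma$ are the two products of $a$ with a suitable path. Since $Q$ is connected, $(xyz)^re_\rho$ is congruent to $(xyz)^re_0$ modulo commutators. The latter vanishes in the quotient.

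Rigidity is preserved by mutation, and rigid reduced QPs have no $2$-cycles \cite[Corollary 6.11 and Proposition 8.1]{DWZ}. This proves (b).
\end{proof}

\subsection{Shrinking a disc to a vertex}

\begin{prop}\label{prop:shrink}
Let $K$ be a disc, let $\bar\theta$ be subgeneric, and let $N$ be a $\bar\theta$-stable $\Lambda$-module of dimension vector $\one_K$. There is a sequence of reflections at vertices of $K$, each performed at a non-zero coordinate of the current parameter, which takes $N$ to a vertex simple $S_k$. The vertex $k$ lies in $K$ and has no loop.
\end{prop}

\begin{proof}
We keep the names $N$ and $\bar\theta$ after each reflection, and call the current quiver $Q'$. By Proposition \ref{prop:refl}, $N$ remains a stable module. By Lemma \ref{lem:disc}(b), every vertex of $K$ can always be mutated. Consider the condition
\begin{itemize}
\item[$(*)$] $N$ has dimension vector $\one_J$ for some $J\subset K$, and $Q'_J$ is plabic.
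\end{itemize}
It holds at the start by Lemma \ref{lem:disc}(a). If $|J|=1$ we are done. So it is enough to show that, when $|J|>1$, we can reach $(*)$ with a smaller set.

The only relation among the coordinates of $\bar\theta$ is $\bar\theta(\one_J)=0$, so $\bar\theta_v\ne0$ for all $v\in J$. Reflect at $v\in J$. The quiver $Q'_J$ is mutated at $v$, and the new dimension of $N$ at $v$ is $r-1$. Here $r$ is the number of arrows of $Q'_J$ entering $v$ if $\bar\theta_v>0$, and leaving $v$ if $\bar\theta_v<0$. In particular $r\ge1$.

Follow the sequence given by Theorem \ref{thm:leaf} for $Q'_J$. At each step $r\le2$. If $r=2$, then $(*)$ still holds with the same $J$, and we continue. If $r=1$, the new dimension vector is $\one_{J\setminus\{v\}}$. The mutated quiver on $J$ is plabic, and in it $v$ has exactly one incoming or exactly one outgoing arrow. By Lemma \ref{lem:delete}, $(*)$ holds for $J\setminus\{v\}$.

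If $r=2$ at every step, we arrive at a vertex $v$ incident with at most one arrow of $Q'_J$. Reflecting there, we must have $r=1$. This mutation does not change the full subquiver on $J\setminus\{v\}$, which is plabic by Lemma \ref{lem:delete}. So $(*)$ again holds for $J\setminus\{v\}$.
\end{proof}

These reflections are linear near $\bar\theta$, and they use the same functors for all nearby parameters. If $(Q',W',\bar\theta')$ is the result, then the two sides $\pm\theta(\one_K)>0$ at $\bar\theta$ are taken to the chambers of $\bar\theta'\pm\varepsilon\e_k$.

\section{Floppable curves in $\M_C$}\label{sec:flop}

Let $X$ be the moduli space of an admissible chamber. A flopping curve $\ell\subset X$ corresponds to a diagonal of a parallelogram formed by two triangles of the triangulation. We have $D_p\cdot\ell=-1$ at the ends of this diagonal, $D_p\cdot\ell=1$ at the other two vertices, and $D_p\cdot\ell=0$ otherwise.

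\subsection{Changes of the minimizers}
Fix a class $\omega$ which is either ample, or general in the facet $\omega\cdot\ell=0$ of the nef cone for a flopping curve $\ell$. Let $\Gamma$ be the graph on $P$ formed by the edges with $w_{pq}>0$. It consists of all interior edges, except for $\ell$ in the second case. These are the interior edges of a subdivision into convex polygons. So each $p\in P^\circ$ spans the plane affinely together with its neighbours, and is joined in $\Gamma$ to the boundary. In particular $\langle\,,\rangle$ is positive definite on $\R^{P^\circ}$.

The equations $E(f)=E(f')$, for distinct $f,f'$ in the same $A_\rho$, define countably many affine hyperplanes in the space of $t$. If $t$ lies on none of them, each $A_\rho$ has a unique minimizer $h_\rho(t)$. These minimizers persist under small changes of $(\omega,t)$. So $U(h(t))$ is a cell, and by Proposition \ref{prop:cells} it comes from an admissible chamber $C(t)$ with moduli space $X$.

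\begin{lem}\label{lem:tie}
Suppose that $t$ lies on exactly one of these hyperplanes, and that the set $K$ of those $\rho$ for which $A_\rho$ has several minimizers is non-empty.
\begin{enumerate}
\item[(a)] There is a set $D\subset P^\circ$ such that, for every $\rho\in K$, there are exactly two minimizers, $h_\rho$ and $h_\rho+\one_D$.
\item[(b)] In $\Gamma$, the set $D$ is connected and every component of $P\setminus D$ contains a boundary point.
\item[(c)] Every closed walk in $Q_K$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every difference of two minimizers is normal to the given hyperplane. Let $f\neq f'$ be minimizers in $A_\rho$, ordered so that $f'-f$ has a positive maximum. By \eqref{eq:convex}, $f+\one_D$ is a minimizer too. So the normal direction is spanned by $\one_D$, and this determines $D$ independently of $\rho$. A strictly convex function has at most two minimizers on $f+\Z\one_D$, and they are consecutive.

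(b) Suppose that $\one_D=u+u'$, with $u,u'\in\Z^{P^\circ}$ non-zero and $\langle u,u'\rangle=0$. Then
\[
E(h_\rho+u)+E(h_\rho+u')=E(h_\rho)+E(h_\rho+\one_D),
\]
which gives a third minimizer. If $D$ is disconnected, a component of $D$ yields such a decomposition. If $B\subset P^\circ$ is a component of $P\setminus D$, take $u=\one_{D\cup B}$ and $u'=-\one_B$. So neither case occurs.

(c) Increasing $t$ slightly on $D$ makes $h_\rho$ the unique minimizer for all $\rho\in K$. So these functions belong to a chamber and satisfy \eqref{eq:arrow}. Consider an arrow $\rho\to\sigma$ of $Q_K$, with $h_\sigma-h_\rho+m=\one_Z$. Expanding $E$, and using $E(h_\rho+\one_D)=E(h_\rho)$, we get
\[
E(h_\rho+\one_{D\cap Z})+E(h_\sigma+\one_{D\setminus Z})-E(h_\rho)-E(h_\sigma)
=\langle\one_{Z\setminus D},\one_{D\setminus Z}\rangle\le0 .
\]
The inequality holds because the two sets are disjoint. Thus $h_\rho+\one_{D\cap Z}$ is a minimizer, and by (a) the function $\one_Z$ is constant on $D$.

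Now subtract the equations $E(h+\one_D)=E(h)$ for $h=h_\sigma$ and $h=h_\rho$. This gives
\[
0=\langle\one_Z,\one_D\rangle=\sum_{p\in D,\,q\notin D}w_{pq}(\one_Z(p)-\one_Z(q)).
\]
All terms have the same sign, so all of them vanish. Fix $p\in D$. We have shown that, for every arrow of $Q_K$, the function $\one_Z$ is constant on $p$ and its neighbours in $\Gamma$. The signed sum of these functions along a closed walk is the affine function of the monomial of the walk. It is constant on an affinely spanning set, so the monomial is a power of $xyz$.
\end{proof}

\subsection{A disc for every flop}

\begin{prop}\label{prop:flopdisc}
For every flopping curve $\ell\subset X$ there is an admissible chamber with moduli space $X$ which has a wall on $\{\omega(\theta)\cdot\ell=0\}$, and such that this hyperplane is $\{\theta(\one_B)=0\}$ for a disc $B$.
\end{prop}

\begin{proof}
{\em Step 1.} Suppose that all four vertices of the parallelogram are on the boundary. Two of them lie on the same side of the junior triangle, and they span a side of the parallelogram. The other two are then the ends of the slice of the triangle at lattice height one, so this slice has length $1$. If the side has length $b$ and the triangle has height $n$ over it, then $b(n-1)/n=1$. Hence $b=n=2$ and $G=(\Z/2\Z)^2$.

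In this case the only flops are those between $\GH$ and the three other resolutions. The three non-trivial tautological bundles on $\GH$ are generated by $\{x,yz\}$, $\{y,zx\}$ and $\{z,xy\}$, and are dual to the three compact curves. So the flops occur at the walls $\theta_k=0$ of the $0$-generated chamber. Each set $\{k\}$ is a disc, and both sides of these walls are admissible by Lemma \ref{lem:basic}(c).

From now on some vertex $p$ of the parallelogram is interior. Fix a general $\omega$ in the facet $\omega\cdot\ell=0$.

{\em Step 2.} Let $t$ be general. The minimizers $h(t)$ persist near $(\omega,t)$, so the chamber $C(t)$ has a wall on $\{\omega(\theta)\cdot\ell=0\}$. The equation of this wall is $\sum_\rho\theta_\rho\delta_\rho(t)=0$, where $\delta_\rho(t)$ is the degree on $\ell$ of the line bundle defined by $h_\rho(t)$. By Remark \ref{rmk:wall}, the function $\rho\mapsto\delta_\rho(t)$ takes exactly two values, and both level sets span connected subquivers. The two values are consecutive integers, because the $L_\rho\otimes L_0^{-1}$ generate $\Pic X$ and $D_p\cdot\ell=\pm1$.

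Replacing $t$ by $t-\langle\one_p,\cdot\rangle$ adds $\one_p$ to every minimizer. So it shifts the pair of values by $\pm1$. Along a general segment between these two regions the minimizers change finitely often, and only at points as in Lemma \ref{lem:tie}. At one of these points the pair of values changes. Let $K$ and $D$ be the sets given by the lemma there. On crossing this point, $\delta_\rho$ changes by the same non-zero amount $\pm D\cdot\ell$ for all $\rho\in K$, and does not change for $\rho\notin K$.

{\em Step 3.} We claim that $|D\cdot\ell|=1$. Otherwise $D$ contains two opposite vertices of the parallelogram and neither of the other two. By Lemma \ref{lem:tie}(b), the first two are joined by a simple path of $\Gamma$ inside $D$. Together with the diagonal between them, it forms a Jordan curve in the interior of the triangle. This curve separates the other two vertices. The one inside cannot be joined to the boundary within $P\setminus D$, which contradicts Lemma \ref{lem:tie}(b).

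{\em Step 4.} Cross the point in the direction in which the degrees on $K$ increase by $1$. The pair of values must change from $\{a,a+1\}$ to $\{a+1,a+2\}$ for some $a$. Let $B_1$ be the set of vertices of degree $a$ before the crossing, and $B_2$ the set of vertices of degree $a+2$ after it. Both are contained in $K$, and they are disjoint. So one of them, say $B$, does not contain $0$. It is a level set for one of the two chambers, so $B$ and its complement are connected by Step 2. By Lemma \ref{lem:tie}(c), $B$ is a disc.
\end{proof}

\subsection{Walls of type $0$}

\begin{lem}\label{lem:type0}
Let $U(h)$ and $U(h')$ be adjacent cells with $h_0=h'_0$. Then the corresponding chambers $C$ and $C'$ define equivalent triples.
\end{lem}

\begin{proof}
Let $\bar\theta$ be a subgeneric point of the common wall. Order the chambers, and choose $K$ and $D$, as in Theorem \ref{thm:CI}(b). Put $\mathcal F=L_\rho^{-1}|_D$ for $\rho\in K$. By Theorem \ref{thm:CI}(a), $\theta(\one_K)>0$ on $C$. By Proposition \ref{prop:cells}(b), we have $0\notin K$, and every $\rho\in K$ has two minimizers at $\bar\theta$. Lemma \ref{lem:tie}(c) and Remark \ref{rmk:wall} show that $K$ is a disc.

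Apply Proposition \ref{prop:shrink} to $\Phi(\mathcal F)$. This takes $\Phi(\mathcal F)$ to $S_k$, and takes $C$ and $C'$ to $(Q',W',\bar\theta'+\varepsilon\e_k)$ and $(Q',W',\bar\theta'-\varepsilon\e_k)$ respectively. Now reflect both triples at $k$. We obtain the parameters $\bar\theta'-\varepsilon\e_k$ and $\bar\theta'+\varepsilon\e_k$ for $\mu_k(Q',W')$. We show that they lie in the same chamber.

Let $\Phi''$ be the composite of $\Phi$ with all the mutation functors applied to the first triple. The last of these is $\Psi_k^+$, so $\Phi''(\mathcal F[1])=S_k$. The $(\bar\theta'-\varepsilon\e_k)$-stable modules are the $\Phi''(\OO_y)$ for $y\in X$. The sheaf $\mathcal F$ has depth two at each closed point of its support, so
\[
\Hom(\mathcal F[1],\OO_y)=0,\qquad\Hom(\OO_y,\mathcal F[1])=\Ext^1(\OO_y,\mathcal F)=0 .
\]
By Lemma \ref{lem:basic}(b), every $\Phi''(\OO_y)$ is $\bar\theta'$-stable, and hence also $(\bar\theta'+\varepsilon\e_k)$-stable. So the first moduli space is an open subset of the second. Both are resolutions of $\C^3/G$, so they coincide.
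\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The map in (i) is well defined on equivalence classes by Proposition \ref{prop:refl}. Reversing the sequence of mutations, we see that every admissible triple is equivalent to an admissible triple for the McKay QP.

\smallskip
{\em Every flop is a mutation, and the map is surjective.} Suppose that $X$ comes from an admissible triple, and let $X^+$ be its flop in $\ell$. Take the chamber $C$, the wall and the disc $B$ of Proposition \ref{prop:flopdisc}. Let $\bar\theta$ be a subgeneric point of the wall, and $C'$ the chamber beyond it. Then $\M_{C'}\cong X^+$ by Theorem \ref{thm:CI}(c).

By Remark \ref{rmk:wall} there is a $\bar\theta$-stable module of dimension vector $\one_B$. Proposition \ref{prop:shrink} then takes $C$ and $C'$ to the triples $(Q',W',\bar\theta'\pm\varepsilon\e_k)$, in some order. Both are admissible by Lemma \ref{lem:basic}. Put $\theta=\bar\theta'+\varepsilon\e_k$. By Lemma \ref{lem:basic}(a),
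\[
\{X,X^+\}=\{\M_\theta(Q',W'),\ \M_\theta(\mu_k(Q',W'))\}.
\]
Since $\mu_k$ is an involution, we may exchange the two QPs to obtain the order required in (ii). In particular $X^+$ also comes from an admissible triple. The triple $(Q,W,\theta^0)$ is admissible and all crepant resolutions are connected by flops. This proves the surjectivity in (i) and the ``only if'' part of (ii).

\smallskip
{\em The map is injective.} Let $C$ and $C'$ be admissible chambers of the McKay QP with the same moduli space $X$. Normalize their functions by $h_0=h'_0=0$. Both cells lie in the set of $(\omega,t)\in\Amp(X)\times\R^{P^\circ}$ for which $0$ is the unique minimizer on $A_0$. This set is convex, because $E$ is linear in $(\omega,t)$. A general segment from $U(h)$ to $U(h')$ therefore runs through a finite chain of adjacent cells, all of which have the function $0$ at the trivial vertex. By Lemma \ref{lem:type0}, $C$ and $C'$ define equivalent triples.

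\smallskip
{\em A mutation which changes the resolution is a flop.} Let $\theta=\bar\theta+\varepsilon\e_k$ be as in (ii). By Lemma \ref{lem:basic}(a), $X$ and $X^+$ are the moduli spaces of $(Q',W',\bar\theta\pm\varepsilon\e_k)$. The reflections leading back to $(Q,W)$ compose to a homeomorphism of $\Theta$ which is piecewise linear and unimodular. It takes $\bar\theta$ to a subgeneric point, and a small neighbourhood of such a point meets at most one wall hyperplane. So $X$ and $X^+$ belong to equal or adjacent chambers of the McKay QP. As they are distinct, Theorem \ref{thm:CI}(c) shows that they are related by a flop. \qed

\begin{proof}[Proof of Corollary \ref{cor:functor}]
In the first part of the proof above, the same functors are applied to $C$ and to $C'$. So $\Phi_{C'}^{-1}\Phi_C$ is also the wall-crossing equivalence between the triples $(Q',W',\bar\theta'\pm\varepsilon\e_k)$. The passage from $(Q',W',\bar\theta'-\varepsilon\e_k)$ to $(\mu_k(Q',W'),\theta)$ is given by $\Psi_k^-$. Hence $\Phi_{C'}^{-1}\Phi_C$ is identified with $\Psi_k^-$ or with its inverse, and both are mutation functors. The result follows from Theorem \ref{thm:CI}(c).
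\end{proof}

\begin{rmk}\label{rmk:poly}
The definitions of Section \ref{sec:mut} make sense for any finite $G\subset SL(3,\C)$. If $G$ is polyhedral, the fibre over the origin has codimension two. An admissible family for the McKay QP is then determined by the resolution, so each resolution has at most one admissible chamber. For the groups treated in \cite{NS}, the results of \cite[\S6.1]{NS} show that this chamber exists and is carried to the $0$-generated one by reflections. Thus the correspondence of Theorem \ref{thm:main}(i) becomes, for those groups, the one of Nolla de Celis and Sekiya.
\end{rmk}

\section{Explicit mutations for the flops of $G$-Hilb}\label{sec:hilb}

We use Nakamura's description of the toric charts of $\GH$ (\cite{Na}, \cite[Theorem 5.1]{CR}). On each chart the $G$-clusters are defined by equations
\[
\begin{array}{lll}
x^{l+1}=\xi y^bz^f,\quad& y^{b+1}z^{f+1}=\lambda x^l,\quad&\\
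y^{m+1}=\eta z^cx^d,& z^{c+1}x^{d+1}=\mu y^m,& xyz=\pi,\\
z^{n+1}=\zeta x^ay^e,& x^{a+1}y^{e+1}=\nu z^n,&
\end{array}
\]
where $a,\dots,f\ge0$. The monomials divisible by none of the left-hand sides form a basis, with one element of each weight. There are two kinds of charts.
\begin{itemize}
\item {\em Up}: the coordinates are $\xi,\eta,\zeta$, and $(\lambda,\mu,\nu,\pi)=(\eta\zeta,\zeta\xi,\xi\eta,\xi\eta\zeta)$.
\item {\em Down}: the coordinates are $\lambda,\mu,\nu$, and $(\xi,\eta,\zeta,\pi)=(\mu\nu,\nu\lambda,\lambda\mu,\lambda\mu\nu)$. In this case $l=a+d+1$, $m=b+e+1$ and $n=c+f+1$.
\end{itemize}
Normalize $L_0=\OO$. The set $K$ in the next lemma also appears in Wormleighton's description of the walls for $G$-Hilb \cite{Wo}. What we need is the full subquiver on it.

\begin{lem}\label{lem:string}
Let $\ell\subset\GH$ be a $(-1,-1)$-curve. The bundles $L_\rho$ have degree $1$ on $\ell$ for $\rho$ in a set $K\not\ni0$, and degree $0$ otherwise. The quiver $Q_K$ has the form
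\[
v_{-c}\longleftarrow\cdots\longleftarrow v_{-1}\longleftarrow v_0\longrightarrow v_1\longrightarrow\cdots\longrightarrow v_e ,
\]
and $N=\Phi(\OO_\ell(-1))$ is its indecomposable projective representation generated at $v_0$.
\end{lem}

\begin{proof}
Suppose that $\ell$ is the $\xi$-axis of an up chart. The other chart meeting $\ell$ has coordinates $\xi^{-1},\xi\eta,\xi\zeta$. The Laurent monomial $\xi\eta=\nu$ has two positive exponents, while each coordinate of an up chart has only one. So the other chart is down. By symmetry, we may therefore assume that $\ell$ is the $\lambda$-axis of a down chart.

On this axis $y^{b+1}z^{f+1}=\lambda x^l$, and the other six left-hand sides vanish. So every monomial is zero, a basis monomial, or $\lambda$ times a basis monomial divisible by $x^l$. The basis monomials divisible by $x^l$ are
\[
x^ly^i\quad(0\le i\le e),\qquad x^lz^j\quad(0\le j\le c).
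\]
Call their weights $v_i$ and $v_{-j}$, and let $K$ be the set of these weights. Since $L_\rho$ is generated by the monomials of weight $\rho$, the assertion on degrees follows. It also follows that $N$ is the submodule generated by $x^l$ in each of these clusters.

It remains to check that $Q_K$ has no other arrows. The monomial $x\cdot x^ly^i$ has the weight of $y^{b+i}z^f$. For $i\ge1$, the monomial $z\cdot x^ly^i$ has the weight of $x^{l-1}y^{i-1}$. The monomial $y\cdot x^ly^e$ has the weight of $x^dz^n$. These three are basis monomials not divisible by $x^l$, so their weights are not in $K$. The other arm is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
Choose real numbers
\[
\alpha_1<\dots<\alpha_{e+1}=\alpha_{-c}<\dots<\alpha_0 .
\]
Put $\bar\theta_{v_i}=\alpha_{i+1}-\alpha_i$ for $-c\le i\le e$, and take $\bar\theta_\rho$ very large for $\rho\notin K\cup\{0\}$. Then $\bar\theta(\one_K)=0$, and $v_0$ is the only non-trivial vertex at which $\bar\theta$ is not positive. We may assume that $\bar\theta$ is subgeneric.

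Let $V$ be a proper non-zero submodule of the $G$-cluster $\Phi(\OO_y)$. Then $V_0=0$. So $\bar\theta(V)>0$, unless $V$ is supported in $K$ and $V_{v_0}\ne0$. In that case $\Hom(N,V)\ne0$ by Lemma \ref{lem:string}. Hence $\Hom(\OO_\ell(-1),\OO_y)\ne0$, so $y\in\ell$ and $V=N$. Thus $\bar\theta$ lies on a wall of the chamber of $\GH$, with equation $\theta(\one_K)=\omega(\theta)\cdot\ell=0$. The side $\theta(\one_K)>0$ gives $\GH$, and the other side gives $X^+$ by Theorem \ref{thm:CI}(c).

Consider the sequence of vertices
\[
(v_0,v_1,\dots,v_e),\quad(v_{-1},v_0,\dots,v_{e-1}),\quad\dots,\quad(v_{-c},\dots,v_{e-c}).
\]
As in Lemma \ref{lem:disc}(b), restriction to $K$ commutes with these mutations. Each vertex is a source of the subquiver on $K$ when its turn comes. So this subquiver stays of type $A$, and no loops appear on $K$.

Write the parameter on $K$ as the consecutive differences of the list $(\alpha_{-c},\dots,\alpha_0,\alpha_1,\dots,\alpha_{e+1})$. A reflection at a source $v_i$ with negative coordinate exchanges the entries in positions $i$ and $i+1$. The bracket starting at $v_{-j}$ therefore moves $\alpha_{-j}$ past $\alpha_1,\dots,\alpha_{e+1}$. At every step the coordinate is indeed negative, except at the very last one, where it is $\alpha_{e+1}-\alpha_{-c}=0$.

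Perform all the reflections but the last, call the result $(Q',W',\bar\theta')$, and put $k=v_{e-c}$. The list is now increasing apart from one equality. So $\bar\theta'_k=0$, and the other coordinates on $K$ are positive. The coordinates outside $K$ have changed by amounts depending only on the $\alpha_i$, so they are positive too. Hence $\theta^0=\bar\theta'+\varepsilon\e_k$ is $0$-generated, and it corresponds to the side $\theta(\one_K)>0$. Proposition \ref{prop:refl} gives $\M_{\theta^0}(Q',W')\cong\GH$, and Lemma \ref{lem:basic}(a) gives $\M_{\theta^0}(\mu_k(Q',W'))\cong X^+$. In total we have used $(c+1)(e+1)$ mutations.
\end{proof}

\end{document}
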